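\documentclass[12pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\To}{\rightrightarrows}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\gra}{\operatorname{gra}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\barr}{\operatorname{bar}}
\newcommand{\cconv}{\overline{\operatorname{conv}}^{\,\mathrm{w*}}}
\newcommand{\NA}{N_{\overline{\dom A}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
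\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{\sffamily Reconstruction of maximally monotone operators without interior points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Borwein and Yao showed how to recover a maximally monotone operator from a dense subset of its domain when the domain has an interior point. We remove this assumption. We work with a class of operators containing theirs and all operators of type (D), and with a uniform kind of density that is automatic in their setting. Their formula then holds in every Banach space whenever the domain has closed affine hull. For arbitrary domains we find the sharp growth condition on the density, both for their formula in Hilbert space and for a variant valid in all Banach spaces. In particular, their formula recovers every maximally monotone operator on a Hilbert space from its minimal selection. This fails in $L^p$ for $p\neq2$.
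\end{abstract}

\section{Introduction}

Throughout, $X$ is a real Banach space with closed unit ball $B_X$, dual $X^*$ and pairing $\scal\cdot\cdot$. An operator $A\colon X\To X^*$, with graph $\gra A$ and domain $\dom A$, is \emph{monotone} if $\scal{x-y}{x^*-y^*}\ge0$ for all $(x,x^*),(y,y^*)\in\gra A$. It is \emph{maximally monotone} if, in addition, no larger graph is monotone. For $C\subseteq X$ we write $\aff C$ for the affine hull, $\iota_C$ for the indicator function and $d(\cdot,C)$ for the distance to $C$. The \emph{normal cone} at $x\in C$ is $N_C(x):=\{x^*\mid\sup\scal{C-x}{x^*}\le0\}$. For $D\subseteq X^*$, the \emph{support function} is $\sigma_D(u):=\sup\scal uD$, and $\cconv D$ is the weak$^*$ closed convex hull.

Let $A$ be maximally monotone and $S\subseteq\dom A$. We denote by $A_S(x)$ the set of weak$^*$ limits of bounded nets $s_i^*\in As_i$ with $s_i\in S$ and $s_i\to x$ in norm. The main theorem of Borwein and Yao \cite[Theorem~4.7]{BY} states that
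\begin{equation}\label{BYf}
Ax=\NA(x)+\cconv A_S(x)
\end{equation}
if $\inte\dom A\ne\varnothing$ and $S$ is a dense subset of $\inte\dom A$. For subdifferentials on $\RR^n$ the formula goes back to \cite[Theorem~25.6]{RockCA}. Borwein and Yao also admit unbounded nets. Under their hypothesis this does not change $A_S$ (see \cite{Voisei} and \cite[Theorem~3.3]{BY}), while in general the limits of such nets need not lie in $Ax$ \cite{BFG}. Since $A_S(x)\subseteq Ax$, only points $x\in\dom A$ need to be considered.

Later representations of $Ax$ without interiority use \emph{all} nearby points of the domain. They are due to Hantoute and Nguyen \cite{HN} in Hilbert space, to Nguyen and Khanh \cite{NK} when $X$ and $X^*$ are uniformly convex, and to Tran, Nguyen and Hien \cite{TNH} for operators of type (D) when $X^*$ is strictly convex. Dense subsets are treated in \cite{NK} when the domain has an interior point. Our aim is to prove \eqref{BYf} for dense subsets of domains with empty interior.

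Density alone cannot suffice. If $A$ is an unbounded positive self-adjoint operator, then $S:=\{s\in\dom A\mid\|s\|\,\|As\|\ge1\}$ is dense, but $A_S(0)=\varnothing$. In terms of
\[
m(y):=\min\{\|y^*\|\mid y^*\in Ay\}\qquad(y\in\dom A),
\]
formula \eqref{BYf} forces $x$ to be the limit of a sequence in $S$ along which $m$ is bounded. We use a uniform version of this necessary condition. A \emph{gauge} is a continuous nondecreasing function $\psi\colon[0,\infty[\,\to[0,\infty[$ with $\psi(r)\ge r$. We call $S$ \emph{$\psi$-dense near $x$} if there is a neighbourhood $U$ of $x$ such that every $y\in U\cap\dom A$ is the limit of a sequence $(s_n)$ in $S$ with
\[
\limsup_n m(s_n)\le\psi(m(y)).
\]
If we can take $U=X$, we call $S$ \emph{$\psi$-dense}.

Our operators are required to be \emph{tame}, a weak Br{\o}ndsted--Rockafellar property defined in Section~\ref{s:faces}. All subdifferentials are tame, and so are all maximally monotone operators on reflexive spaces. In the setting of \cite{BY}, both tameness and $\psi$-density are automatic. For a tame $A$ and a set $S$ that is $\psi$-dense near $x$, we prove the following.
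\begin{itemize}
\item If $\aff\dom A$ is closed, then \eqref{BYf} holds, whatever $X$ and $\psi$ are.
\item If $X$ is a Hilbert space, then \eqref{BYf} holds for every domain, provided that $\psi$ is concave and
\begin{equation}\label{Dini}
\int_1^\infty\frac{\psi(r)-r}{r^2}\,dr<\infty.
\end{equation}
\item For every space and every domain we have
\begin{equation}\label{seg}
Ax=\bigcap_{y\in\dom A}\big(N_{[x,y]}(x)+A_S(x)\big),
\end{equation}
provided that
\begin{equation}\label{Osg}
\int_1^\infty\frac{dr}{\psi(r)}=\infty.
\end{equation}
\end{itemize}
No unrestricted version is true. Every concave gauge violating \eqref{Dini} gives a counterexample to \eqref{BYf}, and every gauge violating \eqref{Osg} gives a counterexample to \eqref{seg}. Even for $\psi(r)=r$, formula \eqref{BYf} can fail in $L^p$ spaces with $p\ne2$, and both formulas can fail without tameness.

Section~\ref{s:pre} records the known results that we need. In Section~\ref{s:faces} we show that $A_S(x)$ meets every exposed face of $Ax$, with control of the norm. The main results, Theorems~\ref{main1} and~\ref{main2}, are in Section~\ref{s:main}. Section~\ref{s:ex} contains the counterexamples.

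\section{Preliminary results}\label{s:pre}

\begin{fact}[Rockafellar]\label{f:R}
\emph{(See \cite[Theorem~1]{Rock69}.)} Let $A$ be maximally monotone with $\inte\dom A\ne\varnothing$. Then $\overline{\dom A}$ is convex, $\inte\overline{\dom A}=\inte\dom A$, and $A$ is locally bounded on $\inte\dom A$.
\end{fact}

\begin{fact}[Br{\o}ndsted--Rockafellar]\label{f:BR}
\emph{(See \cite[Theorem~3.17]{Phelps}.)} Let $f$ be proper, lower semicontinuous and convex on $X$. Then $\dom\partial f$ is dense in $\dom f$. If $\lambda,\mu>0$ and $f(w_0)\le\inf f+\lambda\mu$, then some $(w,w^*)\in\gra\partial f$ satisfies $\|w-w_0\|\le\lambda$ and $\|w^*\|\le\mu$.
\end{fact}

\begin{fact}[Attouch--Brezis]\label{f:AB}
\emph{(See \cite{AB}.)} Let $f,g$ be proper, lower semicontinuous and convex on $X$. If $\bigcup_{\lambda>0}\lambda(\dom f-\dom g)$ is a closed subspace, then $\partial(f+g)=\partial f+\partial g$.
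\end{fact}

Gossez's class of maximally monotone operators of \emph{type (D)} contains the subdifferentials of all proper lower semicontinuous convex functions, and all maximally monotone operators on reflexive spaces (see \cite{Go71,Simons}). We use it only through the next result.

\begin{fact}[Marques Alves--Svaiter]\label{f:D}
\emph{(See \cite{MS1,MS2}.)} Let $A$ be maximally monotone of type (D), and let $\lambda,\mu>0$. If
\[
\inf_{(y,y^*)\in\gra A}\scal{z-y}{z^*-y^*}>-\lambda\mu,
\]
then some $(a,a^*)\in\gra A$ satisfies $\|a-z\|\le\lambda$ and $\|a^*-z^*\|\le\mu$.
\end{fact}

Let $K\subseteq X^*$ be nonempty, convex and weak$^*$ closed. Its \emph{barrier cone} is $\barr K:=\dom\sigma_K$. Its \emph{recession cone} $\rec K$ is the polar cone of $\barr K$, and $K+\rec K=K$. The \emph{face} exposed by $w\in X$ is the possibly empty set
\[
F_K(w):=\{k\in K\mid\scal wk=\sigma_K(w)\}=\partial\sigma_K(w).
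\]

\begin{fact}\label{f:el}
Let $A$ be maximally monotone, $x\in\dom A$ and $S\subseteq\dom A$. Then $Ax$ is convex and weak$^*$ closed, and
\[
A_S(x)\subseteq Ax,\qquad \dom A-x\subseteq\barr Ax,\qquad \rec Ax=\NA(x).
\]
\end{fact}
\begin{proof}
By maximality, $x^*\in Ax$ if and only if $\scal{y-x}{x^*}\le\scal{y-x}{y^*}$ for all $(y,y^*)\in\gra A$. This describes $Ax$ as an intersection of half-spaces and gives the last two assertions. The first inclusion holds because the monotonicity inequality passes to the limit along bounded nets.
\end{proof}

\section{Bounded approximation of faces}\label{s:faces}

We call a maximally monotone operator $A$ \emph{tame} if for every $\rho>0$ there is $\kappa\ge1$ with the following property. Whenever $(z,z^*)\in\conv\gra A$, $\|z\|\le\rho$, $0<\alpha\le1$ and
\begin{equation}\label{gap}
\scal{z-y}{z^*-y^*}\ge-\alpha,\qquad\forall(y,y^*)\in\gra A,
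\end{equation}
there is $(a,a^*)\in\gra A$ such that
\begin{equation}\label{tame}
\|a-z\|\le\kappa\alpha\qquad\text{and}\qquad\|a^*\|\le\kappa(1+\|z^*\|).
\end{equation}
Operators of type (D) are tame: take $\lambda=2\alpha$ and $\mu=1$ in Fact~\ref{f:D}. Maximally monotone linear relations are tame because their graphs are convex. The next estimate is a variant of the directional boundedness lemma \cite[Lemma~3.2]{BY}.

\begin{proposition}[Domains with interior]\label{p:int}
Let $A$ be maximally monotone with $\inte\dom A\neq\varnothing$, and let $S$ be a dense subset of $\inte\dom A$. Then $A$ is tame, and near each point $S$ is $\psi$-dense for a gauge of the form $\psi(r)=\kappa(1+r)$.
\end{proposition}
\begin{proof}
By Fact~\ref{f:R}, there is a ball $x_0+2\delta B_X\subseteq\dom A$ on which the values of $A$ are bounded in norm by some $M$. Given $\rho$, put $L:=\rho+\|x_0\|+2\delta$. Let $z\in\overline{\dom A}$ with $\|z\|\le\rho$, let $0<\alpha\le1$, and suppose that \eqref{gap} holds.

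The points $a=(1-\alpha)z+\alpha c$ with $\|c-x_0\|<\delta$ form a nonempty open subset of $\inte\dom A$. Choose one of them in $S$, and let $a^*\in Aa$. Then $\|a-z\|\le L\alpha$, and \eqref{gap} gives $\scal{z-c}{a^*}\le1+L\|z^*\|$. For $\|e\|\le\delta$, monotonicity between $a$ and $c+e$ yields
\[
\scal e{a^*}\le\scal{a-c}{a^*}+LM=(1-\alpha)\scal{z-c}{a^*}+LM.
\]
Hence $\delta\|a^*\|\le1+L\|z^*\|+LM$. Thus \eqref{tame} holds, with $a\in S$ and with $\kappa$ depending only on $\rho$. Since $\overline{\dom A}$ is convex, $A$ is tame. For the second assertion, take $z\in\dom A$ and $z^*\in Az$ with $\|z^*\|=m(z)$, and let $\alpha\to0$.
\end{proof}

The following lemma holds for every maximally monotone operator.

\begin{lemma}\label{l:conv}
Let $A$ be maximally monotone, $x\in\dom A$, $w\in X$ and $x^*\in F_{Ax}(w)$. Then there are $t_n\in\,]0,1/n]$ and $(z_n,z_n^*)\in\conv\gra A$ such that $(z_n-x)/t_n\to w$, $z_n^*\to x^*$, and $(z_n,z_n^*)$ satisfies \eqref{gap} with $\alpha=t_n/n^2$.
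\end{lemma}
\begin{proof}
After a translation, $(x,x^*)=(0,0)$. Then $\sigma_{A0}(w)=0$, and $\scal y{y^*}\ge0$ on $\gra A$. We claim that $(w,0)$ lies in the closed convex cone of $X\times\RR$ generated by the pairs $(y,\scal y{y^*})$ with $(y,y^*)\in\gra A$. Otherwise, separation gives $p^*\in X^*$ and $\lambda\in\RR$ such that
\[
\scal w{p^*}>0\qquad\text{and}\qquad\scal y{p^*}\le\lambda\scal y{y^*},\quad\forall(y,y^*)\in\gra A.
\]
We may increase $\lambda$, and so assume that $\lambda>0$. By maximality $p^*/\lambda\in A0$, which contradicts $\sigma_{A0}(w)=0$.

Fix $n$. By the claim, there are finitely many $\lambda_i\ge0$ and $(y_i,y_i^*)\in\gra A$ such that, with $(v,v^*):=\sum\lambda_i(y_i,y_i^*)$,
\[
\|v-w\|\le1/n\qquad\text{and}\qquad c:=\sum\lambda_i\scal{y_i}{y_i^*}<1/n^2.
\]
If $t>0$ and $t\sum\lambda_i\le1$, then $(tv,tv^*)\in\conv\gra A$. Moreover, for $(y,y^*)\in\gra A$,
\begin{align*}
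0&\le\sum t\lambda_i\scal{y-y_i}{y^*-y_i^*}+\Big(1-t\sum\lambda_i\Big)\scal y{y^*}\\
&=\scal{tv-y}{tv^*-y^*}+t\big(c-t\scal v{v^*}\big).
\end{align*}
Choose such a $t=t_n\le1/n$ so small that $t\|v^*\|\le1/n$ and $c-t\scal v{v^*}\le1/n^2$. Then $(z_n,z_n^*):=(tv,tv^*)$ has the required properties.
\end{proof}

\begin{proposition}[Approach to a face]\label{p:app}
Let $A$ be tame and $x\in\dom A$. There is $\kappa\ge1$ such that, for all $w\in X$ and $x^*\in F_{Ax}(w)$, there are $t_n\to0^+$ and $(a_n,a_n^*)\in\gra A$ with
\[
(a_n-x)/t_n\to w\qquad\text{and}\qquad\limsup_n\|a_n^*\|\le\kappa(1+\|x^*\|).
\]
If $A$ is of type (D), we can arrange that $a_n^*\to x^*$ in norm.
\end{proposition}
\begin{proof}
Take $\kappa$ for $\rho=\|x\|+1$ and apply \eqref{tame} to the pairs in Lemma~\ref{l:conv}, for large $n$. If $A$ is of type (D), apply instead Fact~\ref{f:D} with $\lambda=2t_n/n$ and $\mu=1/n$.
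\end{proof}

\begin{remark}
For operators of type (D), Proposition~\ref{p:app} extends the face formulas of \cite{HN,NK,TNH} to all Banach spaces. It also removes the geometric assumptions from the representation theorem of \cite[Section~3]{TNH}, by the rest of the argument given there. Indeed, suppose that $A$ is of type (D) and that $\dom A\ne\{x\}$, so that $Ax\neq X^*$. Let $L$ be the closed set of norm limits of sequences $x_n^*\in Ax_n$ with $x\ne x_n\to x$. Then $L$ contains $F_{Ax}(w)$ for every $w\ne0$. By Phelps's density theorem for weak$^*$ support points \cite{Ph64}, $L$ contains the norm boundary of $Ax$. A ray from a boundary point through another point of $Ax$ either leaves $Ax$ or has a recession direction. Hence $Ax=\NA(x)+\conv L$.
\end{remark}

Let $K\subseteq X^*$ be nonempty, convex and weak$^*$ closed. As is usual for bounded sets, we call $D\subseteq K$ a \emph{James boundary} of $K$ if $D$ meets every nonempty face $F_K(w)$. We call $D$ a \emph{$\psi$-boundary} if, whenever $k\in F_K(w)$, there is $b\in D\cap F_K(w)$ with $\|b\|\le\psi(\|k\|)$. Such sets are nonempty, since $F_K(0)=K$.

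\begin{proposition}[Limiting values form a boundary]\label{p:bd}
Let $A$ be tame, $x\in\dom A$, and let $S$ be $\psi$-dense near $x$.
\begin{enumerate}
\item $A_S(x)$ is a $\psi_1$-boundary of $Ax$, where $\psi_1(r):=\psi(\kappa(1+r))$ for some $\kappa\ge1$.
\item If $A$ is of type (D), then $A_S(x)$ is a $\psi$-boundary of $Ax$.
\item If $m\le M$ on a neighbourhood of $x$ in $\dom A$, then $A_S(x)\cap MB_{X^*}$ is a James boundary of $Ax$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $x^*\in F_{Ax}(w)$, and take $t_n,a_n,a_n^*$ from Proposition~\ref{p:app}. For large $n$, choose $s_n\in S$ and $s_n^*\in As_n$ with
\[
\|s_n-a_n\|\le t_n/n\qquad\text{and}\qquad\|s_n^*\|=m(s_n)\le\psi(\|a_n^*\|)+1/n.
\]
The bounded sequence $(s_n^*)$ has a weak$^*$ cluster point $b$. It belongs to $A_S(x)$ and satisfies the required norm bound in each case. Monotonicity gives
\[
\Big\langle\frac{s_n-x}{t_n},\,s_n^*-x^*\Big\rangle\ge0,
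\]
and $(s_n-x)/t_n\to w$. Therefore $\scal wb\ge\scal w{x^*}$, and $b\in F_{Ax}(w)$.
\end{proof}

\section{Structure of the values}\label{s:main}

It remains to decide when a James boundary generates an unbounded convex set. In the next five results, $K\subseteq X^*$ is nonempty, convex and weak$^*$ closed, $D$ is a nonempty subset of $K$, and $P:=\barr K$. We seek the identity
\begin{equation}\label{gen}
K=\rec K+\cconv D,
\end{equation}
with no closure around the sum.

\begin{lemma}\label{l:crit}
Suppose that for every $k\in K$ there is $c\ge0$ such that
\begin{equation}\label{crit}
\scal uk\le\sigma_D(u)+c\,d(u,P),\qquad\forall u\in X.
\end{equation}
Then \eqref{gen} holds.
\end{lemma}
\begin{proof}
By the Hahn--Banach theorem, $d(\cdot,P)$ is the support function of the weak$^*$ compact set $R:=\rec K\cap B_{X^*}$. Thus the right side of \eqref{crit} is the support function of the weak$^*$ closed convex set $\cconv D+cR$, and this set contains $k$. The other inclusion in \eqref{gen} is clear.
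\end{proof}

\begin{proposition}[Closed span]\label{p:span}
Suppose that $Y:=P-P$ is closed, and that $D$ is a James boundary of $K$ with $D+Y^\perp=D$. Then \eqref{gen} holds.
\end{proposition}
\begin{proof}
We verify \eqref{crit}. After translating $K$ and $D$, we may assume that $k=0$, so that $\sigma_K\ge0$. The set
\[
Q:=\{v\in B_X\mid\sigma_K(v)\le1\}
\]
is closed, bounded and convex, and $Y=\bigcup_n n(Q-Q)$. By Baire's theorem, $B_Y\subseteq\frac\gamma2\,\overline{Q-Q}$ for some $\gamma>0$. Successive approximation then writes every element of $B_Y$ as $\gamma\sum_{n\ge1}2^{-n}(q_n-q_n')$ with $q_n,q_n'\in Q$. Hence $B_Y\subseteq\gamma(Q-Q)$.

If $u\notin Y$, then $\sigma_D(u)=+\infty$ because $D+Y^\perp=D$. Let $u\in Y$ and $\delta>d(u,P)$. We can write $u=p+\gamma\delta(q-q')$ with $p\in P$ and $q,q'\in Q$. The closed convex set
\[
C:=u+\gamma\delta q'+\delta Q=p+\gamma\delta q+\delta Q
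\]
lies in $P$. Consequently $\delta(Q-Q)\subseteq P-C\subseteq Y$, and Fact~\ref{f:AB} gives
\[
\partial(\sigma_K+\iota_C)=\partial\sigma_K+N_C.
\]
By Fact~\ref{f:BR}, the left side is nonempty at some $w\in C$. So $F_K(w)\ne\varnothing$, and there is $b\in D\cap F_K(w)$. Since $w-u\in(\gamma+1)\delta Q$,
\[
\sigma_D(u)\ge\scal ub=\sigma_K(w)-\scal{w-u}b\ge-(\gamma+1)\delta.
\]
This proves \eqref{crit} with $c=\gamma+1$.
\end{proof}

\begin{proposition}[Bounded boundaries]\label{p:bdd}
If $D\subseteq MB_{X^*}$ is a James boundary of $K$, then \eqref{gen} holds.
\end{proposition}
\begin{proof}
Let $k\in K$ and $u\in X$. For $b\in D\cap F_K(w)$ we have
\begin{equation}\label{pert}
\scal u{k-b}\le\scal{u-w}{k-b}\le(\|k\|+\|b\|)\,\|u-w\|.
\end{equation}
The vectors $w$ with $F_K(w)\neq\varnothing$ are dense in $P$ by Fact~\ref{f:BR}. Hence \eqref{crit} holds with $c=\|k\|+M$.
\end{proof}

\begin{proposition}[Hilbert space]\label{p:hilb}
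Let $X=X^*$ be a Hilbert space, and let $\psi$ be a concave gauge satisfying \eqref{Dini}. If $D$ is a $\psi$-boundary of $K$, then \eqref{gen} holds.
\end{proposition}
\begin{proof}
The function $\omega(r):=\psi(r)-r$ is concave and nonnegative. So $\omega$ is nondecreasing and $\omega(r)/r$ is nonincreasing. Put $\theta(r):=\sqrt r\,(1+\omega(\sqrt r))$. By \eqref{Dini},
\[
\Theta:=\int_1^\infty\frac{\theta(r)}{r^2}\,dr=2\int_1^\infty\frac{1+\omega(s)}{s^2}\,ds<\infty.
\]
Fix $k\in K$ and put $r_0:=1+\|k\|$. We prove \eqref{crit} with $c=r_0e^\Theta$. Let $u\in X$; we may assume that $\alpha:=\sigma_D(u)<\scal uk$. The function
\[
h(r):=\max\{\scal uy\mid y\in K,\ \|y\|\le r\},\qquad r\ge d(0,K),
\]
is concave and nondecreasing, and $h>\alpha$ on $[r_0,\infty[$. We claim that
\begin{equation}\label{ode}
h(r)-\alpha\le h'(r)\,(r+\theta(r))
\end{equation}
at every $r\ge r_0$ where $h$ is differentiable.

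Put $\mu:=h'(r)\ge0$, and let $y$ attain the maximum defining $h(r)$. For all $y'\in K$,
\[
\scal u{y'}\le h(\|y'\|)\le h(r)+\mu(\|y'\|-r)\le h(r)+\frac\mu{2r}(\|y'\|^2-r^2).
\]
Taking $y'=y$ shows that $\mu=0$ or $\|y\|=r$. It follows that $y$ maximizes $\scal u\cdot-\frac\mu{2r}\|\cdot\|^2$ over $K$. Thus $y\in F_K(w)$, where $w:=u-\mu y/r$.

Let $\rho:=d(0,F_K(w))$, and choose $b\in D\cap F_K(w)$ with $\|b\|\le\psi(\rho)$. Since $\scal w{b-y}=0$,
\[
\alpha\ge\scal ub=h(r)+\frac\mu r\scal y{b-y}.
\]
As $h(r)>\alpha$, this excludes $\mu=0$. So $\|y\|=r$, and
\[
h(r)-\alpha\le\mu(r+\beta),\qquad\text{where }\beta:=-\scal yb/r.
\]
It remains to show that $\beta\le\theta(r)$, and we may assume that $\beta>0$.

\emph{Case 1}: $\rho\le\sqrt r$. Then $\beta\le\|b\|\le\psi(\sqrt r)\le\theta(r)$.

\emph{Case 2}: $\rho>\sqrt r$. The point $(rb+\beta y)/(r+\beta)$ lies in $F_K(w)$, and
\[
\|rb+\beta y\|^2=r^2\|b\|^2-r^2\beta^2.
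\]
Hence $(r+\beta)\rho\le r\psi(\rho)$. This gives $\beta\le r\omega(\rho)/\rho\le\sqrt r\,\omega(\sqrt r)\le\theta(r)$.

This proves \eqref{ode}. Therefore $(\log(h-\alpha))'\ge1/r-\theta(r)/r^2$ almost everywhere on $[r_0,\infty[$. Integrating, we obtain
\[
\scal uk-\alpha\le h(r_0)-\alpha\le r_0e^\Theta\,\frac{h(r)-\alpha}r,\qquad\forall r\ge r_0.
\]
Finally, $h(r)\le\sigma_K(p)+r\|u-p\|$ for every $p\in P$. So $\limsup_{r\to\infty}h(r)/r\le d(u,P)$, and \eqref{crit} follows.
\end{proof}

The integral condition in the next result also appears in Zhong's extension of Ekeland's principle \cite{Zhong}.

\begin{proposition}[Support functions]\label{p:osg}
Let $\psi$ be a gauge satisfying \eqref{Osg}. If $D$ is a $\psi$-boundary of $K$, then $\sigma_D=\sigma_K$ on $P$.
\end{proposition}
\begin{proof}
Let $u\in P$. The real numbers $g_n:=\inf\sigma_K(u+2^{-n}B_X)$ are nondecreasing in $n$ and bounded by $\sigma_K(u)$. Hence the positive numbers $\Delta_n:=g_{n+1}-g_n+2^{-n}$ are summable.

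For each $n$, choose a point of $u+2^{-n-1}B_X$ at which $\sigma_K\le g_n+\Delta_n$. Apply Fact~\ref{f:BR} at this point to $\sigma_K+\iota_{u+2^{-n}B_X}$, with $\lambda=2^{-n-2}$ and $\mu=r_n:=2^{n+2}\Delta_n$. We obtain $w_n$ with $\|w_n-u\|<2^{-n}$ such that $F_K(w_n)$ has an element of norm at most $r_n$. Choose $b_n\in D\cap F_K(w_n)$ with $\|b_n\|\le\psi(r_n)$. By \eqref{pert},
\[
\scal uk\le\sigma_D(u)+2^{-n}\big(\|k\|+\psi(r_n)\big),\qquad\forall k\in K.
\]
It suffices to show that $\liminf_n2^{-n}\psi(r_n)=0$. If not, there is $c>0$ with $\psi(r_n)\ge c2^n$ for all large $n$. For these $n$, the set $E_n:=\{r\mid c2^{n-1}\le\psi(r)<c2^n\}$ lies in $[0,r_n]$, so that
\[
\int_{E_n}\frac{dr}{\psi(r)}\le\frac{r_n}{c2^{n-1}}=\frac{8\Delta_n}c.
\]
These sets cover a half-line, which contradicts \eqref{Osg}.
\end{proof}

We can now prove the main results.

\begin{theorem}[Reconstruction without interior points]\label{main1}
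Let $A\colon X\To X^*$ be maximally monotone and tame, let $x\in\dom A$, and let $S\subseteq\dom A$ be $\psi$-dense near $x$. Then
\[
Ax=\NA(x)+\cconv A_S(x)
\]
in each of the following cases.
\begin{enumerate}
\item The set $\aff\dom A$ is closed or, more generally, $\barr Ax$ spans a closed subspace.
\item The function $m$ is bounded on a neighbourhood of $x$ in $\dom A$.
\item The space $X$ is a Hilbert space, and $\psi$ is concave and satisfies \eqref{Dini}.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $K:=Ax$ and $D:=A_S(x)$. By Fact~\ref{f:el}, the assertion is \eqref{gen}.

(i): Let $Y$ be the span of $\barr K$, and let $Z:=\aff\dom A-x$. Fact~\ref{f:el} gives $Z\subseteq Y$ and $K+Z^\perp=K$. Hence $Z\subseteq Y\subseteq\overline Z$, and $Y$ is closed if $Z$ is. Moreover, $Y^\perp=Z^\perp\subseteq\NA(s)$ for every $s\in S$. Thus $As+Y^\perp=As$, and so $D+Y^\perp=D$. Now apply Propositions~\ref{p:bd}(i) and~\ref{p:span}.

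(ii): Apply Proposition~\ref{p:bdd} to the bounded subset of $D$ given by Proposition~\ref{p:bd}(iii).

(iii): Here $A$ is of type (D), so Propositions~\ref{p:bd}(ii) and~\ref{p:hilb} apply.
\end{proof}

\begin{remark}
By Proposition~\ref{p:int}, case (i) contains the theorem of Borwein and Yao. It also covers domains that span $X$ but have empty interior, such as the positive cone of $L^p[0,1]$ for $1\le p<\infty$.

In case (ii), every dense subset of $\dom A$ is $\psi$-dense near $x$, with $\psi(r)=r+M$ and $M$ a local bound for $m$. For uniformly convex $X$ and $X^*$, the inclusion $Ax\subseteq\NA(x)+MB_{X^*}$ is in \cite[Section~3]{NK}.

For an instance of case (iii), let $A=L+T$, where $L$ is an unbounded maximally monotone linear operator and $T$ is maximally monotone with full domain. If $T$ is bounded by $M$ near $x$, then every core of $L$ is $\psi$-dense near $x$ with $\psi(r)=r+2M$.
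\end{remark}

\begin{theorem}[Reconstruction for arbitrary spaces and domains]\label{main2}
Let $A\colon X\To X^*$ be maximally monotone and tame, and let $x\in\dom A$. Let $S\subseteq\dom A$ be $\psi$-dense near $x$, where $\psi$ satisfies \eqref{Osg}. Then $\sigma_{A_S(x)}=\sigma_{Ax}$ on $\barr Ax$, and
\[
Ax=\bigcap_{y\in\dom A}\big(N_{[x,y]}(x)+A_S(x)\big).
\]
\end{theorem}
\begin{proof}
The gauge $\psi_1$ of Proposition~\ref{p:bd}(i) also satisfies \eqref{Osg}. So Proposition~\ref{p:osg} gives the first assertion.

Let $x^*\in Ax$ and $y\in\dom A$, and put $u:=y-x\in\barr Ax$. There is $b\in A_S(x)$ with $\scal u{x^*}\le\scal ub$. Indeed, if $\scal u{x^*}<\sigma_{Ax}(u)$, this follows from the first assertion. Otherwise $x^*\in F_{Ax}(u)$, and $A_S(x)$ meets this face. Thus $x^*\in N_{[x,y]}(x)+A_S(x)$.

Conversely, let $x^*$ lie in the intersection, and let $(y,y^*)\in\gra A$. For some $b\in A_S(x)\subseteq Ax$,
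\[
\scal{y-x}{x^*}\le\scal{y-x}b\le\scal{y-x}{y^*}.
\]
Hence $x^*\in Ax$ by maximality.
\end{proof}

\begin{remark}
Since $\NA(x)=\bigcap_{y\in\dom A}N_{[x,y]}(x)$, formula \eqref{seg} is \eqref{BYf} with the intersection moved outside the sum. The convex hull and the closure then become unnecessary. Normal cones to finite-dimensional sections of a domain are used in a similar way in \cite{HLZ}, for subdifferentials of suprema.
\end{remark}

\begin{corollary}[Convex functions]
Let $f$ be proper, lower semicontinuous and convex on $X$, with $\aff\dom f$ closed. Let $x\in\dom\partial f$, and let $S\subseteq\dom\partial f$ be $\psi$-dense near $x$ for some gauge $\psi$. Then
\[
\partial f(x)=N_{\dom f}(x)+\cconv(\partial f)_S(x).
\]
\end{corollary}
\begin{proof}
The barrier cone of $\partial f(x)$ contains $\dom f-x$. It lies in the closed subspace $Z:=\aff\dom f-x$, because $\partial f(x)+Z^\perp=\partial f(x)$. So it spans $Z$. Now use Theorem~\ref{main1}(i) and the density of $\dom\partial f$ in $\dom f$.
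\end{proof}

In a Hilbert space, let $A^\circ y$ denote the element of least norm in $Ay$. It is classical that $A^\circ$ determines $A$ \cite[Chapter~II]{Brezis}, and $\sigma_{Ax}$ is expressed through $A^\circ$ in \cite{NK}. The next result shows that the formula of Borwein and Yao recovers $A$ from $A^\circ$, with norm limits and with no assumption on $A$ beyond maximal monotonicity.

\begin{corollary}[Minimal selection]\label{c:min}
Let $A$ be maximally monotone on a Hilbert space, and let $x\in\dom A$. Let $D$ be the set of norm limits of sequences $A^\circ x_n$ with $x_n\in\dom A$ and $x_n\to x$. Then
\[
Ax=\NA(x)+\overline{\conv}\,D.
\]
\end{corollary}
\begin{proof}
Let $F_{Ax}(w)$ be a nonempty face, and let $x^*$ be its element of least norm. Take $(a_n,a_n^*)$ from Proposition~\ref{p:app} with $a_n^*\to x^*$. Then $\limsup_n\|A^\circ a_n\|\le\|x^*\|$. As in the proof of Proposition~\ref{p:bd}, every weak cluster point of $(A^\circ a_n)$ lies in $F_{Ax}(w)$, and hence equals $x^*$. So $A^\circ a_n\to x^*$ weakly, and then in norm. Thus $D$ is a $\psi$-boundary of $Ax$ for $\psi(r)=r$, and Proposition~\ref{p:hilb} applies.
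\end{proof}

\section{Limiting examples}\label{s:ex}

The first three examples come from one construction. Let $E$ be a Banach space, let $(\phi_k)_{k\ge1}$ be unit vectors in $E$, and let $0<M_k\to\infty$. Let $u=\sum_k u_k\phi_k$ be nonzero, where $u_k\ge0$ and the series converges in norm. Put
\[
K_0:=\{y\in E^*\mid\scal{\phi_k}y\le M_k,\ \forall k\},\qquad I(y):=\{k\mid\scal{\phi_k}y=M_k\}.
\]
Each set $I(y)$ is finite. For a given $1<p<\infty$, put $X:=E\oplus_p\RR$, $\bar u:=(u,0)$ and
\[
K:=\{(y,s)\in X^*\mid y\in K_0,\ s\le0,\ \scal uy+s\le0\}.
\]

\begin{lemma}\label{l:ex}
Let $\psi$ be a gauge. Suppose that for every $y\in K_0$ with $I(y)\ne\varnothing$ there is $b\in K_0$ such that
\begin{equation}\label{exb}
I(b)\supseteq I(y),\qquad\scal ub\le0,\qquad\|b\|\le\psi(\|y\|).
\end{equation}
Then $A:=\partial\sigma_K$ has a $\psi$-dense set $S$ such that $\bar u$ is nonpositive on $A_S(0)$ and on $\NA(0)$, but not on $A0$. In particular, \eqref{BYf} fails at $0$.
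\end{lemma}
\begin{proof}
If $I(y)=\varnothing$, then \eqref{exb} holds with $b=0$. We have $Aw=F_K(w)$ for all $w$. On a bounded set, all but finitely many of the inequalities defining $K$ hold automatically. By Farkas's lemma, a point of $K$ therefore lies in $Aw$ if and only if $w$ is a nonnegative combination of the normals of the inequalities active at that point.

Let $(y,s)\in Aw$. If $\scal uy\le0$, put $y':=y$. Otherwise, let $y'$ be the point of $[y,b]$ with $\scal u{y'}=0$. In both cases $(y',0)\in K$, and every inequality active at $(y,s)$ is active at $(y',0)$. Hence $(y',0)\in Aw$, and $\|y'\|\le\psi(\|(y,s)\|)$. Since $s\le0$ on $K$, it follows that
\[
A\big(w+(0,t)\big)=Aw\cap(E^*\times\{0\})\ni(y',0),\qquad\forall t>0.
\]
So $S:=\dom A+(\{0\}\times\,]0,\infty[)$ is a $\psi$-dense subset of $\dom A$. Moreover, $\bar u$ is nonpositive on $A(S)$, and hence on $A_S(0)$.

On $\NA(0)=\rec K$, each $(\phi_k,0)$ is nonpositive, and so is $\bar u$. On the other hand, $A0=K$ contains $(y,-\scal uy)$ for every sufficiently small $y$ with $\scal uy>0$.
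\end{proof}

In the next two examples, $E=\ell^2$, $p=2$, and $\phi_k=e_k$ is the standard basis. Given $y\in K_0$ with $I(y)\ne\varnothing$, we write $k:=\max I(y)$ and $z:=\sum_{j\in I(y)}M_je_j$. Then $M_k\le\|z\|\le\|y\|$.

\begin{example}[Condition \eqref{Dini} is sharp]
Let $\psi$ be a concave gauge that violates \eqref{Dini}, for instance $\psi(r)=(1+\varepsilon)r$ with $\varepsilon>0$. Then \eqref{BYf} fails for some subdifferential on $\ell^2$ and some $\psi$-dense set.
\end{example}
\begin{proof}
Put $\omega(r):=\psi(r)-r$, $M_j:=16^j$ and $a_j:=c\,\omega(M_j)/M_j$, where $0<c\le1/2$ is so small that $a_1\le1$. Since $\omega$ is concave and nonnegative, $a_j/16\le a_{j+1}\le a_j$. Since \eqref{Dini} fails, $\sum a_j=\infty$, and all $a_j$ are positive. Define
\[
T_j:=\prod_{i\le j}(1+a_i)^{-1},\qquad u_j^2:=T_{j-1}-T_j=a_jT_j.
\]
Then $T_j\to0$, so $\sum_{i>j}u_i^2=T_j$. Also $u_{j+1}^2\ge u_j^2/32$, so $u_{j+1}M_{j+1}\ge2u_jM_j$. Consequently $0\le\scal uz\le2u_kM_k$. The point
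\[
b:=z-\frac{\scal uz}{T_k}\sum_{j>k}u_je_j
\]
lies in $K_0$ and satisfies $I(b)=I(y)$ and $\scal ub=0$. Moreover,
\[
\|b\|^2=\|z\|^2+\frac{\scal uz^2}{T_k}\le\|y\|^2+4a_kM_k^2\le\|y\|^2+2\|y\|\,\omega(\|y\|)\le\psi(\|y\|)^2.
\]
Now apply Lemma~\ref{l:ex}.
\end{proof}

\begin{example}[Condition \eqref{Osg} is sharp]
Let $\psi$ be a gauge that violates \eqref{Osg}. Then \eqref{seg} fails for some subdifferential on $\ell^2$ and some $\psi$-dense set.
\end{example}
\begin{proof}
We have $\sum_j2^j/\psi(2^j)<\infty$. Put $M_j:=2^{j+l}$ for $j\ge0$ and $u_j:=1/\psi(M_{j-1})$ for $j\ge1$, with $l$ so large that $\sum_{j\ge1}u_jM_j\le1/2$. The point
\[
b:=z-\frac{\scal uz}{u_{k+1}}\,e_{k+1}
\]
lies in $K_0$ and satisfies $I(b)=I(y)$ and $\scal ub=0$. Since $\|z\|\le M_{k+1}\le1/(2u_{k+1})$ and $0\le\scal uz\le1/2$, we have $\|b\|\le1/u_{k+1}=\psi(M_k)\le\psi(\|y\|)$. Take $A$ and $S$ from Lemma~\ref{l:ex}, and put
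\[
f:=\max\big\{\sigma_K,\ 2\|\cdot\|/\|u\|-1\big\},\qquad U:=\{w\in X\mid\|w\|<\|u\|/2\}.
\]
Since $\sigma_K\ge0$, we have $\partial f=A$ on $U$. Hence $S':=(S\cap U)\cup(\dom\partial f\setminus U)$ is $\psi$-dense for $\partial f$, and $(\partial f)_{S'}(0)=A_S(0)$.

Because $\sigma_K(\bar u)\le1/2$, the second function attains the maximum at $\bar u$. So $\bar u\in\dom\partial f$. But $\bar u$ is nonpositive on $N_{[0,\bar u]}(0)+A_S(0)$, and not on $\partial f(0)=A0$. Thus \eqref{seg} fails at $0$.
\end{proof}

\begin{example}[Failure in $L^p$]
Let $1<p<\infty$ with $p\ne2$, and let $\psi(r)=r$. Then \eqref{BYf} fails for some subdifferential on $L^p[0,1]\oplus_p\RR$ and some $\psi$-dense set. The conclusion of Corollary~\ref{c:min} fails for some subdifferential on $L^p[0,1]$, even with weak limits.
\end{example}
\begin{proof}
Let $E=L^p[0,1]$. Start with a random variable that takes the values $2$ and $-1$ with probabilities proportional to $1$ and $2^{p-1}$. Its mean is nonzero because $p\ne2$. A suitable small multiple $\xi$ of it therefore satisfies
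\[
|\xi|<1,\qquad\EE\big(|\xi|^{p-2}\xi\big)=0,\qquad\mu:=\EE\xi>0,\qquad\|1-\xi\|_p<1.
\]
Choose $\lambda>1$ with $\lambda\|1-\xi\|_p<1$. Then $0<\lambda(1-\mu)<1$. Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$ on $[0,1]$, and put
\[
f_k:=\xi_k\prod_{j<k}(1-\xi_j),\qquad\phi_k:=\frac{f_k}{\|f_k\|},\qquad z_k:=|\phi_k|^{p-2}\phi_k,\qquad u:=\sum_{k\ge1}\lambda^kf_k.
\]
The series converges absolutely, and $z_k$ is a unit vector of $E^*$. By independence,
\[
\scal{f_j}{z_k}=\begin{cases}0,&j<k,\\ \|f_k\|,&j=k,\\ -\|f_k\|\,\mu(1-\mu)^{j-k-1},&j>k.\end{cases}
\]
Hence the $\phi_k$ are linearly independent, and
\[
\scal u{z_k}=\lambda^k\|f_k\|\,\frac{1-\lambda}{1-\lambda(1-\mu)}<0.
\]

We choose the $M_k$ inductively. For a finite set $I$ with $\max I=k$, let $b_I$ be the element of least norm in
\[
G_I:=\{y\in E^*\mid\scal{\phi_j}y\le M_j\text{ for }j\le k,\text{ with equality for }j\in I\}.
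\]
Given $M_1,\dots,M_{k-1}$, fix $v_k\in E^*$ with $\scal{\phi_j}{v_k}=M_j$ for $j<k$ and $\scal{\phi_k}{v_k}=0$. Then $v_k+M_kz_k\in G_I$, so
\[
\scal{\phi_k}{b_I/M_k}=1\qquad\text{and}\qquad\|b_I/M_k\|\le1+\|v_k\|/M_k.
\]
By the uniform convexity of $E^*$, $b_I/M_k\to z_k$ as $M_k\to\infty$. We can therefore choose $M_k\ge k$ so large that $\scal u{b_I}<0$ whenever $\max I=k$, and $M_k>\|b_J\|$ whenever $\max J<k$. With these choices, every $b_I$ lies in $K_0$.

If $y\in K_0$ and $I(y)\neq\varnothing$, then $y\in G_{I(y)}$. So \eqref{exb} holds with $b=b_{I(y)}$, and Lemma~\ref{l:ex} gives the first assertion.

For the second, let $A:=\partial\sigma_{K_0}$ and let $y=A^\circ w$. The point $b$ in \eqref{exb} (or $b=0$ if $I(y)=\varnothing$) lies in $Aw$, by Farkas's lemma, and $\|b\|\le\|y\|$. Hence $y=b$. Thus $u$ is nonpositive on the range of $A^\circ$, as well as on $\NA(0)=\rec K_0$. But $A0=K_0$ is a neighbourhood of $0$.
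\end{proof}

Our last example shows that tameness cannot be omitted from Theorem~\ref{main1}(i) or Theorem~\ref{main2}. The use of tail sums is suggested by Gossez's operator on $\ell^1$ \cite{Go72}. For other recently discovered pathologies in nonreflexive spaces, see \cite{Yang,Bot}.

\begin{example}[Failure without tameness]
Let $X:=\RR\oplus_1\ell^1$ and $C:=\RR\times\ell^1_+$, a closed convex cone that spans $X$. Let $\psi(r)=r$. There are a maximally monotone operator $A$ with $\dom A=C$ and a $\psi$-dense set $S$ for which both \eqref{BYf} and \eqref{seg} fail at $0$.
\end{example}
\begin{proof}
For $y,z\in\ell^1_+$, write $Y_i:=\sum_{j\ge i}y_j$ and $Z_i:=\sum_{j\ge i}z_j$. We first show that, for $c,d\in\RR$,
\begin{equation}\label{block}
\sum_i(z_i-y_i)\big[(d-Y_i)^+-(c-Z_i)^+\big]\ge-\tfrac12(c-d)^2.
\end{equation}
Put $\eta_i:=Z_i-Y_i$ and $\gamma:=c-d$. For $\theta\in[0,1]$, the set
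\[
J_\theta:=\{i\mid(1-\theta)(d-Y_i)+\theta(c-Z_i)>0\}
\]
is empty or has the form $\{i\mid i\ge k\}$. The bracket in \eqref{block} equals $(\eta_i-\gamma)\int_0^1\mathbf 1_{J_\theta}(i)\,d\theta$. So \eqref{block} follows by integrating over $\theta$ the estimate
\[
\sum_{i\ge k}(\eta_i-\eta_{i+1})(\eta_i-\gamma)\ge\tfrac12\eta_k^2-\gamma\eta_k\ge-\tfrac12\gamma^2.
\]

For $n\ge1$, let $\chi_n(t):=\max\{0,\min\{t,2^{1-n}-t\}\}$. These functions are $1$-Lipschitz, and only finitely many of them are nonzero at a given $t$. Define $T\colon C\to\ell^\infty$ by
\[
T(t,z)_i:=-\sum_{n\ge1}32^n\big(8^{-n}\chi_n(t)-Z_i\big)^+.
\]
Then $T(t,z)=0$ for $t\le0$, and \eqref{block} gives
\[
\scal{z-y}{T(t,z)-T(t',y)}\ge-\tfrac12(t-t')^2.
\]
If $2^{-n-1}<t\le2^{-n}$, then $\chi_n(t)=t$. Since $Z_i\to0$, we get $\inf_iT(t,z)_i\le-4^nt\le-1/(4t)$.

Let $H$ be the subdifferential of $t\mapsto t^+$. The operator
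\[
(t,z)\mapsto\big((t+H(t))\times\{T(t,z)\}\big)+N_C(t,z),\qquad(t,z)\in C,
\]
is monotone. Let $A$ be any maximally monotone extension of it, and let $(s,z^*)\in A(t,z)$. We test monotonicity against three families of points.
\begin{itemize}
\item The values $(0,-\lambda e_i)\in A0$, with $\lambda\to\infty$, show that $z_i\ge0$. So $\dom A=C$.
\item If $t<0$, the points $(t\pm\varepsilon,z)$ show that $s=t$.
\item If $0<t\le1/2$, the points $(t,z+\varepsilon e_i)$ show that $z_i^*\le T(t,z)_i$. So $\|z^*\|\ge1/(4t)$.
\end{itemize}
The set $S:=\{(t,z)\in C\mid t\ne0\}$ is $\psi$-dense, because $m(t,z)\le|t|$ for $t<0$. A net in $S$ that tends to $0$ and carries bounded values of $A$ eventually has $t<0$. Hence every element of $A_S(0)$ has first coordinate $0$. The same is true of $N_C(0)$. However, $(1,0)\in A0$. So \eqref{BYf} fails at $0$, and the choice $y=(1,0)$ shows that \eqref{seg} fails there too.
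\end{proof}

\end{document}
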